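\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Localization by weak Ohmic friction]
{Localization by arbitrarily weak Ohmic friction\\ in a quasiperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gibbs measures on paths which describe a quantum particle in a
quasiperiodic potential, coupled to a Caldeira--Leggett bath. For an Ohmic bath
and a sum of incommensurate cosines we prove that the mean square displacement
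is bounded uniformly in time and temperature, whatever the friction, the mass
and the amplitudes. This establishes the absence of a delocalized phase predicted
by Friedman, Vasseur, Lamacraft and Parameswaran. For a weak potential with two
frequencies of badly approximable ratio, the localization length is of exact
order $\eta^{-3/4}$ as the friction $\eta$ tends to zero. For a super-Ohmic bath
and a weak potential with Brjuno frequencies, the rescaled path converges instead
to a fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}
A particle coupled linearly to a bath of harmonic oscillators is the standard
model of friction in quantum mechanics~\cite{CL}. Once the bath is integrated
out, equilibrium at inverse temperature $T$ is described by a Gibbs measure on
$T$-periodic paths. For an Ohmic bath the energy of a path is
\begin{equation}
\label{eq:energy}
\frac m2\int_0^T|\dot x_t|^2dt+\frac{\eta}{4\pi}\int_0^Tdt\int_\R ds\,
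\frac{|x_t-x_s|^2}{(t-s)^2}+\int_0^TV(x_t)\,dt ,
\end{equation}
where $m>0$ is the mass and $\eta>0$ the friction. If $V=0$, the mean square
displacement at $T=\infty$ grows logarithmically. For $V(x)=z\cos kx$ on the line,
Schmid~\cite{Sch} and Bulgadaev~\cite{Bul} predicted that this growth persists
when $\eta<k^2/2\pi$ and that the particle is localized when $\eta>k^2/2\pi$.

Our subject is the quasiperiodic case. The main example is the bichromatic
potential
\begin{equation}
\label{eq:bichrom}
V(x)=z_1\cos(x+\theta_1)+z_2\cos(\gamma x+\theta_2),\qquad z_1z_2\neq0,\quad
\gamma\notin\mathbb{Q}.
\end{equation}
Without friction, for Diophantine $\gamma$ and small amplitudes, the Schr\"odinger
operator has purely absolutely continuous spectrum~\cite{El}. Friedman, Vasseur,
Lamacraft and Parameswaran~\cite{FVLP} predicted from a perturbative
renormalization group analysis that \emph{any} positive friction localizes the
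particle. The reason is that coarse graining generates all the wave numbers
$\nu_1+\nu_2\gamma$, $\nu\in\Z^2$, and some of them lie below Schmid's threshold.
They also extracted a localization length from the resulting crossover time.

The closest rigorous results concern periodic models in discrete time.
Fr\"ohlich and Zegarlinski~\cite{FZ} proved that the integer-valued Gaussian chain
with inverse square interaction is localized at strong coupling. At weak coupling
it is delocalized~\cite{KH}. In that regime Garban~\cite{Gar} obtained Gaussian
scaling limits, also for cosine potentials and for some faster decaying
interactions. We know of no earlier rigorous result for~\eqref{eq:energy} with the
potential~\eqref{eq:bichrom}. At small $\eta$ each of the two cosines is on the
delocalized side of the threshold. The harmonic responsible for localization is
absent from $V$, and the order of perturbation theory at which it appears diverges
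as $\eta\to0$.

We prove the prediction of~\cite{FVLP} for all $m,\eta,z_1,z_2$ and all
irrational $\gamma$. The result, Theorem~\ref{th:loc}, holds in any dimension and
for any number of frequencies, provided that they generate a dense group and that
the Fourier coefficients of $-V$ are positive for some choice of the phases. The
last condition is no restriction for~\eqref{eq:bichrom}. For weak potentials we
prove two further results. Theorem~\ref{th:length} gives matching upper and lower
bounds on the localization length, which is of order $\eta^{-3/4}$ when $\gamma$ is,
for instance, the golden mean. Theorem~\ref{th:fbm} shows that the Ohmic bath is
the borderline among power laws: with a super-Ohmic bath the path has the same
scaling limit as for $V=0$. All the statements concern equilibrium, that is,
imaginary time.

The proof of localization does not expand in the potential. We cut the path into
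pieces and take their means as the spins of a chain. A correlation inequality
(Lemma~\ref{lem:villain}) shows that the effective weight of a piece localizes at
least as much as an explicit \emph{periodic} weight, whose wave number can be any
integer combination of the frequencies. We choose a small one. The same inequality,
applied to larger and larger blocks, then makes the periodic weight so strong that
a multiscale argument applies.

\subsection*{Plan of the paper}
Sec.~\ref{sec:gibbs} defines the measures, and Sec.~\ref{sec:comparison} contains
the correlation inequalities. Localization is proved in Sec.~\ref{sec:loc}. In
Sec.~\ref{sec:lower} we bound the fluctuations from below by an expansion with
small divisors and determine the localization length. The same bound gives the
super-Ohmic scaling limit in Sec.~\ref{sec:super}.

\section{Gibbs measures on increments}
\label{sec:gibbs}
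Let $\T=\R/2\pi\Z$. Fix a linear map $\omega:\R^d\to\R^n$, a finite set
$S=-S\subset\Z^n\setminus\{0\}$ which generates $\Z^n$, and numbers
$z_\nu=z_{-\nu}>0$, $\nu\in S$. Our potentials are
$$
V_\theta(x)=-U(\theta+\omega x),\qquad
U(\theta)=\sum_{\nu\in S}z_\nu e^{i\nu\cdot\theta},\qquad \theta\in\T^n .
$$
Put $z=\sum_\nu z_\nu$. For $\nu\in\Z^n$ let $k_\nu=\omega^{\mathsf T}\nu\in\R^d$,
and let $|\nu|$ be the least number of elements of $S$ with sum $\nu$. It is
comparable to the Euclidean norm. Throughout the paper we assume:
\begin{itemize}
\item[\textbf{(H1)}] The map $\nu\mapsto k_\nu$ is injective on $\Z^n$ and its range
is dense in $\R^d$.
\end{itemize}

For $\kappa\in[1,2)$ and a $T$-periodic path $x_t=\sum_p\hat x(p)e^{ipt}$, where
$p\in(2\pi/T)\Z$, set
$$
\A(x)=T\sum_pA(p)|\hat x(p)|^2,\qquad A(p)=mp^2+\eta|p|^\kappa .
$$
The bath is Ohmic if $\kappa=1$, in which case $\A/2$ is the quadratic part
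of~\eqref{eq:energy}, and super-Ohmic if $\kappa>1$. The form $\A$ vanishes on
constant paths. As in~\cite{Gub}, we therefore define all measures on the
increments $x_{st}=x_t-x_s$. Let $\mu^0_T$ be the centered Gaussian measure on
continuous $T$-periodic paths modulo constants with Cameron--Martin form $\A$. The
Gibbs measure is
\begin{equation}
\label{eq:gibbs}
\mu_T(dx)=\frac{W(x)}{Z(0)}\,\mu_T^0(dx),\qquad
W(x)=\int_{\T^n}d\theta\,\exp\int_0^TU(\theta+\omega x_t)\,dt .
\end{equation}
Here $d\theta$ is normalized, $X$ denotes the coordinate process, and
$Z(g)=\E^{\mu_T^0}W(X+g)$. By (H1) and Weyl's equidistribution theorem, for every
$\theta$ the average of $\exp(-\int_0^T V_\theta(a+x_t)dt)$ over $a$ in a growing box
converges to $W(x)$. Thus $\mu_T$ is the equilibrium law of the increments in
infinite space, and it does not depend on the phases.

\begin{remark}
The potential~\eqref{eq:bichrom} corresponds to $d=1$, $n=2$ and
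$\omega x=(x,\gamma x)$. The signs of $z_1,z_2$ are absorbed in $\theta$, and
$(H1)$ says that $\gamma$ is irrational.
\end{remark}

\begin{lemma}
\label{lem:gauss}
Let $g$ be $T$-periodic with $\A(g)<\infty$. Then $Z(g)=Z(-g)\le Z(0)$ and
\begin{equation}
\label{eq:cm}
\E^{\mu_T}e^{\A(g,X)}=e^{\A(g)/2}\,Z(g)/Z(0).
\end{equation}
\end{lemma}
\begin{proof}
Eq.~\eqref{eq:cm} is the Cameron--Martin formula. Expanding the exponential
in~\eqref{eq:gibbs}, we write $W$ as an integral of functions $\cos\rho(x)$, with
$\rho$ linear, against a finite positive measure. The Gaussian expectation of
$\cos\rho(X+g)$ is $\cos\rho(g)$ times a positive number independent of $g$.
\end{proof}

So every linear functional is sub-Gaussian under $\mu_T$, with the variance it has
under $\mu_T^0$. For a component of $X_{st}$ this variance is at most $|t-s|/m$, so
the family $\{\mu_T\}$ is tight for locally uniform convergence. We call
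\emph{zero temperature state} any cluster point $\mu$ as $T\to\infty$ along the
integers. The numbers $G_T(p)=T\,\E^{\mu_T}|\hat X(p)|^2$, $p\ne0$, are at most
$d/A(p)$. Passing to a weak limit along a further subsequence we get a function
$0\le G\le d/A$ such that
\begin{equation}
\label{eq:spectral}
\E^\mu|X_{0t}|^2=\frac1\pi\int_\R(1-\cos pt)\,G(p)\,dp .
\end{equation}
The \emph{localization length} $\xi\in[0,\infty]$ of $\mu$ is defined by
$\xi^2=\frac1{2\pi}\int G(p)\,dp$. Averaging~\eqref{eq:spectral} over $t$ and using
Fatou's lemma gives
\begin{equation}
\label{eq:xi}
2\xi^2\le\sup_t\E^\mu|X_{0t}|^2\le4\xi^2 .
\end{equation}
By the Kubo formula, $|p|G(p)/d$ is the mobility at imaginary frequency $p$. For the
free Ohmic particle it tends to $1/\eta$ as $p\to0$.

The letters $c,C$ denote positive constants whose values may change.

\section{Comparison of weights}
\label{sec:comparison}
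Let $\Gamma$ be a group of the form $\R^a\times\T^b$. A \emph{weight} is a bounded,
continuous, even, strictly positive function on $\Gamma$. For two weights we write
$w\succeq w'$ if
$$
(u,v)\longmapsto w(u-v)\,w'(u+v)
$$
is a positive semidefinite kernel. Note that $w\succeq w$ is a real condition on
$w$. The Villain weights on $\T$ are
$$
v_q(\varphi)=\sum_{j\in\Z}q^{j^2}e^{ij\varphi},\qquad 0<q<1 .
$$
The next lemma is Ginibre's duplication argument~\cite{Gin}, as used
in~\cite{FP,MMP} to compare two different measures.

\begin{lemma}
\label{lem:order}
\begin{itemize}
\item[(a)] The relation $\succeq$ is preserved by products, by pointwise limits, by
composition with continuous homomorphisms, and by integration over a factor of
$\Gamma$, provided both weights are bounded by an integrable function on that factor.
\item[(b)] We have $e^{y\cos}\succeq e^{y'\cos}$ for $y\ge y'\ge0$,
$e^{-Q}\succeq e^{-Q'}$ for quadratic forms $Q\ge Q'\ge0$, and $v_q\succeq v_q$.
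\item[(c)] Let $w\succeq w'$ be integrable, with normalized expectations
$\langle\cdot\rangle$ and $\langle\cdot\rangle'$. Then
$\langle f^2\rangle\le\langle f^2\rangle'$ for every continuous homomorphism
$f:\Gamma\to\R$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $(u,v)\mapsto(u-v,u+v)$ carries Haar measure to a multiple of Haar measure.
Hence the kernel of two marginals is, up to a constant, the original kernel
integrated over that factor in both arguments, and it is positive semidefinite. The
rest of (a) is Schur's product theorem and the definition.

The first two kernels in (b) are
\begin{gather*}
\exp[(y+y')\cos u\cos v+(y-y')\sin u\sin v],\\
\exp[-(Q+Q')(u)-(Q+Q')(v)+2(Q-Q')(u,v)],
\end{gather*}
and both are positive semidefinite. If $w,w'$ are weights on $\T^n$ with Fourier
coefficients $a,a'$, the matrix of their kernel in the Fourier basis is
\begin{equation}
\label{eq:matrix}
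a\Big(\frac{P+P'}2\Big)\,a'\Big(\frac{P-P'}2\Big)\,\mathbf 1_{P-P'\in2\Z^n},
\qquad P,P'\in\Z^n .
\end{equation}
For $w=w'=v_q$ it equals $q^{P^2/2}q^{P'^2/2}$ on each parity class, which
proves (b).

Finally, $\langle\cos\eps f\rangle-\langle\cos\eps f\rangle'$ is a positive multiple of
$$
\iint w(u-v)\,w'(u+v)\,\sin\eps f(u)\,\sin\eps f(v)\,du\,dv\ \ge0 .
$$
Dividing by $\eps^2$ and letting $\eps\to0$ gives (c).
\end{proof}

The following lemma extracts a single harmonic from a weight. It needs information
on one Fourier coefficient only.

\begin{lemma}
\label{lem:villain}
Let $w\succeq w$ be a weight on $\T^n$, let $a=\hat w/\hat w(0)$, and let
$\nu\in\Z^n\setminus\{0\}$ and $q\in(0,1)$. Then
$w\succeq v_q(\nu\cdot\theta)$ in each of the following cases:
\begin{itemize}
\item[(a)] $a(\nu)\ge3q$;
\item[(b)] $a(\nu)\ge1-\delta(q)$, where $\delta(q)>0$ depends only on $q$.
\end{itemize}
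\end{lemma}
\begin{proof}
The matrix~\eqref{eq:matrix} with $a'=a$ is positive semidefinite. Its diagonal
gives $a\ge0$, and its $2\times2$ minors give
$$
a(p+r)\,a(p-r)\ge a(p)^2a(r)^2 .
$$
(For Gaussians on lattices this inequality is due to Regev and
Stephens-Davidowitz~\cite{RS}.) Take $p=j\nu$ and $r=\nu$. By induction
$a((j+1)\nu)\ge a(\nu)^{2j+1}a(j\nu)$ for $j\ge0$, and so
$a(\nu)^{j^2}\le a(j\nu)\le1$ for all $j$.

Define $\chi(j\nu)=q^{j^2}/a(j\nu)$, and $\chi=0$ outside $\Z\nu$. We claim that
$\sum_j\chi(j\nu)e^{ij\varphi}>0$ for all $\varphi$. In case (a) this follows from
$\sum_{j\ne0}3^{-j^2}<1$. For case (b), the sum differs from $v_q(\varphi)$ by at most
$\sum_jq^{j^2}(a(\nu)^{-j^2}-1)$, which is less than $\min v_q$ when $a(\nu)$ is
close enough to $1$. Therefore $\chi$ is a positive definite function on $\Z^n$.

The Fourier coefficients of $v_q(\nu\cdot\theta)$ are $a'=a\chi$. On each class
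modulo $2\Z^n$, the matrix~\eqref{eq:matrix} is thus the entrywise product of the
matrix for $a'=a$ and the matrix $\chi((P-P')/2)$. Both are positive semidefinite.
\end{proof}

\section{Localization}
\label{sec:loc}
We first study two chains indexed by $\{0,\dots,N-1\}$, both governed by the form
$$
D(g)=\sum_{0\le i<j<N}\frac{|g_i-g_j|^2}{(j-i+1)^2}.
$$
The constants in the first two subsections are absolute.

\subsection{Integer-valued chains}
The next lemma is a version of the localization theorem of~\cite{FZ} which assumes
only a Gaussian upper bound. The overlapping blocks in its proof are taken from
Duminil-Copin, Garban and Tassion~\cite{DGT}. The independence available there is
replaced by a product rule for exponential Chebyshev bounds.

\begin{lemma}
\label{lem:integer}
There are $\beta_*,C<\infty$ with the following property. If a random vector
$h\in\Z^N$ satisfies
\begin{equation}
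\label{eq:subg}
\E e^{f(h)}\le\exp\sup_{g\in\R^N}[f(g)-\beta_*D(g)]
\end{equation}
for every linear form $f$, then $\E(h_i-h_j)^2\le C$ for all $i,j$.
\end{lemma}
\begin{proof}
For a set $E$ of pairs, let $D_E$ be the sum $D$ restricted to $E$. An interval used
as a subscript stands for the set of pairs inside it, and $\bar g_I$ is the mean of
$g$ on $I$. If $I',I''$ are disjoint subsets of an interval of $L$ sites, Jensen's
inequality gives
\begin{equation}
\label{eq:means}
(\bar g_{I'}-\bar g_{I''})^2\le\frac{L^2}{|I'||I''|}\,D_{I'\times I''}(g).
\end{equation}
Halve an interval $I$ repeatedly until a given site remains, and
apply~\eqref{eq:means} to the two halves at each step. The sets of pairs used are
disjoint, so by the Cauchy--Schwarz inequality
\begin{equation}
\label{eq:resist}
(g_i-g_j)^2\le C\log|I|\;D_I(g),\qquad i,j\in I .
\end{equation}

For $F\subset\Z^N$ define
$$
\PP_E(F)=\inf\sum_\alpha c_\alpha\exp\sup_g[f_\alpha(g)-\beta_*D_E(g)],
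$$
where the infimum runs over finite families of numbers $c_\alpha>0$ and linear forms
$f_\alpha$ with $\mathbf 1_F\le\sum_\alpha c_\alpha e^{f_\alpha}$ on $\Z^N$.
By~\eqref{eq:subg}, $\PP_E(F)$ bounds the probability of $F$. It is decreasing in
$E$, and increasing and subadditive in $F$. Multiplying two majorants shows that
\begin{equation}
\label{eq:product}
\PP_{E\cup E'}(F\cap F')\le\PP_E(F)\,\PP_{E'}(F')\qquad\text{if }E\cap E'=\emptyset .
\end{equation}
The majorant $e^{-\lambda t}(e^{\lambda f}+e^{-\lambda f})$ with
$\lambda=2\beta_*t/R$ gives
\begin{equation}
\label{eq:chernoff}
\PP_E(|f|\ge t)\le2e^{-\beta_*t^2/R}\qquad\text{if }f^2\le R\,D_E .
\end{equation}

Put $r_j=r_0+j$ and $K_j=4^{r_j}$. Define $L_0=1$, $L_{j+1}=K_jL_j$ and
$\eps_0=0$, $\eps_{j+1}=\eps_j+2r_j^22^{-r_j}$. Fix an integer $r_0\ge4$ such that
all $\eps_j\le1/8$. Note that $\log(2L_{j+1})\le r_j^2$. A \emph{$j$-block} is an
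interval $[iL_j,(i+2)L_j)\subset[0,N)$ with $i\in\Z$. It is \emph{good} if there is
an integer $a$, called its value, such that the mean of $|h-a|$ on the block is at
most $\eps_j$. Otherwise it is \emph{bad}. Two consecutive good $j$-blocks share half
of their sites, so they have the same value. We claim that, for $\beta_*$ large,
\begin{equation}
\label{eq:bad}
\PP_I(I\text{ is bad})\le K_j^{-4}\qquad\text{for every $j$-block }I .
\end{equation}
For $j=0$ the left side is at most $2e^{-\beta_*/4}$ by~\eqref{eq:chernoff}.

Assume~\eqref{eq:bad} for $j$, write $K,L,r$ for $K_j,L_j,r_j$, and let $I$ be a
$(j+1)$-block. For $y\in L\Z$ at distance at least $2^{r+1}L$ from the ends of $I$,
put
$$
I_i^+=[y+2^iL,\,y+2^{i+1}L),\qquad I_i^-=[y-2^{i+1}L,\,y-2^iL),
$$
and $f_y(h)=\sum_{i=1}^r(\bar h_{I_i^+}-\bar h_{I_i^-})$. If $I$ is bad, one of the
following happens:
\begin{itemize}
\item[(i)] two values of $h$ on $I$ differ by at least $r^2$;
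\item[(ii)] $I$ contains two disjoint bad $j$-blocks;
\item[(iii)] for some $y$ as above, $[y-L,y+L)$ is bad and $|f_y(h)|\ge r/2$.
\end{itemize}
Indeed, suppose that (i) and (ii) fail. If all but $2^{r+2}L$ sites of $I$ are covered
by disjoint good $j$-blocks with a common value $a$, then $|h-a|\le r^2$ on the
remaining sites, and $I$ is good by the definition of $\eps_{j+1}$. So $I$ contains a
bad block $[y-L,y+L)$. The $j$-blocks of $I$ entirely to its left are good and have a
common value $a_-$, and those to its right have a common value $a_+$. On each side
they contain a disjoint family which covers all but $L$ sites. By the observation
just made, $y$ is at distance at least $2^{r+1}L$ from the ends of $I$, and
$a_-\ne a_+$. Each $I_i^\pm$ is tiled by good blocks of value $a_\pm$, so (iii) holds.

By~\eqref{eq:means}, $f_y^2\le16r\,D_E$ with $E=\bigcup_iI_i^-\times I_i^+$, and $E$
contains no pair inside $[y-L,y+L)$. Eqs.~\eqref{eq:resist}--\eqref{eq:bad} now give
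$$
\PP_I(I\text{ is bad})\le e^{2r^2-c\beta_*r^2}+2K^2\cdot K^{-8}
+4K\cdot K^{-4}e^{-\beta_*r/64}.
$$
For $\beta_*$ large this is at most $(4K)^{-4}$ for all $r\ge r_0$, which
proves~\eqref{eq:bad}.

Let $N\ge2$ and let $J$ be the largest index with $2L_J\le N$. Fix a site $i$. For
$j\le J$ choose a $j$-block within distance $L_j$ of $i$, and let $a_j$ be an integer
nearest to the mean of $h$ on it. For $j<J$ we have $a_j=a_{j+1}$ unless some
$j$-block within distance $3L_{j+1}$ of $i$ is bad, which has probability at most
$CK_j^{-3}$. Also $\|a_j-a_{j+1}\|_{L^4}\le Cr_j$ by~\eqref{eq:resist}
and~\eqref{eq:chernoff}. Hence
$$
\|a_j-a_{j+1}\|_{L^2}\le Cr_jK_j^{-3/4},
$$
which is summable in $j$. Since $N<2L_{J+1}$, the same bound with $j=J$ holds for the
difference of the numbers $a_J$ attached to two sites. As
$\|h_i-a_0\|_{L^2}\le C$, the lemma follows.
\end{proof}

\subsection{Chains with a weak periodic weight}
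The \emph{$(\beta,q)$-chain} is the probability measure on
$\R^N/2\pi\Z(1,\dots,1)\simeq\T\times\R^{N-1}$ with density proportional to
$$
e^{-\beta D(\varphi)}\prod_iv_q(\varphi_i).
$$
In the next proposition it is essential that $\beta_0$ does not depend on $q$. The
passage to block means is the one behind Dyson's hierarchical comparison~\cite{Dy}.

\begin{proposition}
\label{prop:chain}
There are an integer $B\ge2$ and $\beta_0,C<\infty$ with the following property. For
every $q\in(0,1)$ there is an integer $r\le1+\log_2(1/q)$ such that, if
$\beta\ge\beta_0$ and $B^r$ divides $N$, the means of $\varphi$ over the first and
the last $B^r$ sites of the $(\beta,q)$-chain differ by at most $C$ in $L^2$.
\end{proposition}
\begin{proof}
We begin with $q_*=e^{-1/(4\beta_*)}$ and $\beta\ge\beta_*$. By Poisson summation
$v_{q_*}(\varphi)$ is proportional to $\sum_{h\in\Z}e^{-\beta_*(\varphi-2\pi h)^2}$.
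The $(\beta,q_*)$-chain is therefore a marginal of the law of
$(\varphi,h)\in\R^N\times\Z^N$, $h_0=0$, with density proportional to $e^{-Q}$, where
$$
Q=\beta D(\varphi)+\beta_*|\psi|^2,\qquad\psi=\varphi-2\pi h .
$$
Again by Poisson summation, the total mass of $e^{-Q(\cdot-y)}$ is maximal at $y=0$.
Completing the square, we get $\E e^f\le\exp\sup(f-Q)$ for every linear form $f$,
the supremum being over real vectors. In particular $\E\psi_i^2\le1/(2\beta_*)$. Since
$D(\psi)\le3|\psi|^2$, we have $4\pi^2D(h)\le2D(\varphi)+6|\psi|^2$, and so
$Q\ge\beta_*D(h)$. Lemma~\ref{lem:integer} applies to $h$ and yields
\begin{equation}
\label{eq:strong}
\E(\varphi_i-\varphi_j)^2\le C\qquad\text{in the $(\beta,q_*)$-chain.}
\end{equation}

Now let $q$ be arbitrary and $\beta\ge B$, and cut the chain into blocks of $B$ sites.
Let $\bar\varphi$ be the vector of block means and $\zeta$ the vector of deviations
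from these means. If $i,j$ lie in the blocks numbered $i'\le j'$, then
$j-i+1\le B(j'-i'+1)$. Hence
$$
D(\varphi)\ge D(\bar\varphi)+B^{-1}|\zeta|^2 .
$$
By Lemma~\ref{lem:order}, replacing $D(\varphi)$ by the right side can only increase
second moments. After this replacement $\bar\varphi$ has density proportional to
$e^{-\beta D(\bar\varphi)}\prod_iw(\bar\varphi_i)$, where
$$
w(\varphi)=\E\prod_{i=1}^Bv_q(\varphi+\zeta_i)
$$
and $\zeta$ is centered Gaussian with covariance $\tau(\delta_{ij}-1/B)$,
$\tau=B/(2\beta)\le1/2$. Lemma~\ref{lem:order} gives $w\succeq w$.

Expanding the product, we see that $\hat w(j)$ is $e^{\tau j^2/(2B)}$ times the $j$-th
Fourier coefficient of $(v_{q'})^B$, where $q'=qe^{-\tau/2}\ge q/2$. By Jacobi's triple
product, $v_{q'}(\varphi)$ is proportional to
$\prod_{j\ge1}(1+2q'^{\,2j-1}\cos\varphi+q'^{\,4j-2})$. So $\log v_{q'}$ is a function
of $\cos\varphi$ with derivative at least $q'/2$, and $(v_{q'})^B$ is
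$e^{(Bq/4)\cos\varphi}$ times an increasing function of $\cos\varphi$. It follows that
$$
\frac{\hat w(1)}{\hat w(0)}\ge\mathcal I(Bq/4),\qquad
\mathcal I(y)=\frac{\int\cos\varphi\;e^{y\cos\varphi}\,d\varphi}{\int e^{y\cos\varphi}\,d\varphi}.
$$
The function $\mathcal I$ increases from $0$ to $1$ on $[0,\infty)$, and
$\mathcal I'(0)=1/2$. We can thus fix $B$ such that
$$
\mathcal I(Bq/4)\ge6q\quad\text{for }q\le1/12,\qquad
\mathcal I(B/48)\ge1-\delta(q_*),
$$
and we set $\beta_0=\max(B,\beta_*)$. Lemma~\ref{lem:villain} gives $w\succeq v_{2q}$
if $q\le1/12$, and $w\succeq v_{q_*}$ if $q>1/12$.

Consequently, the second moment of any linear form in the differences of the block
means is at most its value in the $(\beta,2q)$-chain, respectively the
$(\beta,q_*)$-chain, of length $N/B$. The parameter $\beta$ has not changed, so we
may iterate. After $r\le1+\log_2(1/q)$ steps we reach $q_*$,
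and~\eqref{eq:strong} concludes the proof.
\end{proof}

\subsection{From paths to chains}
In this subsection $\kappa=1$, and constants depend only on $m$, $U$ and $\omega$. By
Lemma~\ref{lem:gauss}, for $k\in\R^d$ and $|t-s|\le L$,
\begin{equation}
\label{eq:log}
\begin{split}
\E^{\mu_T}(k\cdot X_{st})^2&\le\frac{2|k|^2}T\sum_{p>0}\frac{\min(4,2pL)}{mp^2+\eta p}\\
&\le\frac{C|k|^2}\eta\log(2+\eta L),
\end{split}
\end{equation}
where we bounded the sum by an integral, the summand being decreasing.

\begin{proposition}
\label{prop:harmonic}
Let $\nu\ne0$ satisfy $|k_\nu|^2\le\min\{1,\eta/(2\pi\beta_0)\}$. Then for all $T,s,t$,
$$
\E^{\mu_T}(k_\nu\cdot X_{st})^2\le C\big(|\nu|+\log(2+\eta)\big).
$$
\end{proposition}
\begin{proof}
Write $k=k_\nu$ and $M=|\nu|$. For $\ell\in[M,2M]$, let $\zeta$ be $m^{-1/2}$ times a
standard Brownian motion on $[0,\ell]$, minus its mean over $[0,\ell]$. Define
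$$
w(\theta)=\E\exp\int_0^\ell U(\theta+\omega\zeta_u)\,du .
$$
Approximating the integral by Riemann sums and using Lemma~\ref{lem:order}, we get
$w\succeq w$. Clearly $\hat w(0)\le e^{z\ell}$, while
$$
\hat w(\nu)=\sum_{j\ge1}\ \sum_{\nu_1+\dots+\nu_j=\nu}z_{\nu_1}\cdots z_{\nu_j}
\int_{0<u_1<\dots<u_j<\ell}\E\,e^{i\sum_ak_{\nu_a}\cdot\zeta_{u_a}}\,du
$$
is a sum of positive terms. We keep one term with $j=M$, and restrict the integral to
$u_a\in[a-1,a]$. The Steinitz lemma~\cite{GS} says that vectors of $\R^d$ with norms at
most $R$ and sum zero can be ordered so that all partial sums have norm at most $dR$.
Applying it to the vectors $k_{\nu_a}-k/M$, we choose the term so that the partial sums
of the $k_{\nu_a}$ are bounded by $C$. Then $\sum_ak_{\nu_a}\cdot\zeta_{u_a}$ is the Wiener
integral of the bounded function
$m^{-1/2}\big(\sum_{a:u_a>u}k_{\nu_a}-(1-u/\ell)k\big)$, so its variance is at most
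$C\ell$. This proves $\hat w(\nu)/\hat w(0)\ge e^{-CM}$. By Lemma~\ref{lem:villain},
\begin{equation}
\label{eq:extract}
w\succeq v_q(\nu\cdot\theta)\qquad\text{with }q=e^{-CM}/3,
\end{equation}
for all $\ell\in[M,2M]$. Let $r\le CM$ be the integer that
Proposition~\ref{prop:chain} attaches to this $q$.

By periodicity we may assume $0<t-s\le T$, and by~\eqref{eq:log} that $t-s\ge MB^r$.
Divide $[s,t]$ into $N$ intervals $I_i$ of a common length $\ell\in[M,2M]$, with $N$ a
multiple of $B^r$. Let $\bar x_i$ be the mean of $x$ on $I_i$, and let $f(x)$ be the
difference between the means of $k\cdot\bar x_i$ over the last and the first $B^r$
indices. By~\eqref{eq:log} with $L=2MB^r$, the second moment of $k\cdot X_{st}-f(X)$
is at most $C(M+\log(2+\eta))$. It remains to show that $\E^{\mu_T}f^2\le C$.

By~\eqref{eq:energy} and Jensen's inequality,
$$
\A(x)\ge\A'(x):=m\sum_i\int_{I_i}|\dot x_u|^2du+\frac\eta\pi\,D(\bar x).
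$$
On paths which may jump between the intervals, $\A'$ is the Cameron--Martin form of the
process $X'$ equal to $y_i+\zeta^i$ on $I_i$. Here $y_0=0$, the vector $y$ has density
proportional to $e^{-\eta D(y)/2\pi}$, and the $\zeta^i$ are independent translated
copies of $\zeta$. The variance of a linear functional $F$ under $\mu_T^0$ is
$\sup_x[2F(x)-\A(x)]$, and likewise for $X'$. Hence the covariance of $X-\bar X_0$ on
$[s,t]$ is at most that of $X'$, as a quadratic form.

In~\eqref{eq:gibbs} choose the representative $X-\bar X_0$ and keep $\theta$ as a
variable. Delete the potential outside $[s,t]$, and then replace $X-\bar X_0$ by $X'$.
By Lemma~\ref{lem:order}, neither step decreases the second moment of $f$. To apply the
lemma, replace the time integral by a Riemann sum, and add a small independent Gaussian
noise to the finitely many variables involved, so that their covariances are
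invertible. The tilting factors are bounded above and below, so both approximations
can be removed by dominated convergence.

Integrating out the $\zeta^i$, we are left with the density
$e^{-\eta D(y)/2\pi}\prod_iw(\theta+\omega y_i)$. By~\eqref{eq:extract} we may replace
$w(\theta+\omega y_i)$ by $v_q(\varphi_i)$, where $\varphi_i=\nu\cdot\theta+k\cdot y_i$.
The components of $y$ orthogonal to $k$ then decouple, and $\nu\cdot\theta$ is uniform
on $\T$ under $d\theta$. So $\varphi$ is the $(\beta,q)$-chain with
$\beta=\eta/(2\pi|k|^2)\ge\beta_0$, and Proposition~\ref{prop:chain} bounds the second
moment of $f$.
\end{proof}

\begin{theorem}
\label{th:loc}
Assume $(H1)$ and $\kappa=1$. For all $m,\eta>0$ and all amplitudes $z_\nu>0$,
$$
\sup_{T>0}\ \sup_{s,t}\ \E^{\mu_T}|X_{st}|^2<\infty .
$$
Every zero temperature state has finite localization length, and its mobility vanishes
in the sense that $\eps^{-1}\int_0^\eps p\,G(p)\,dp\to0$ as $\eps\to0$.
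\end{theorem}
\begin{proof}
By (H1) there are $d$ linearly independent vectors $k_\nu$ which are small enough for
Proposition~\ref{prop:harmonic}. This proves the bound. By~\eqref{eq:xi}, $G$ is
integrable, and $\eps^{-1}\int_0^\eps p\,G\le\int_0^\eps G\to0$.
\end{proof}

\begin{remark}
Only a lower bound on $\A$ was used. The theorem therefore covers Ohmic baths with a
frequency cutoff, such as $A(p)=mp^2+\eta\min(|p|,\Omega)$, since this function is at
least $m'p^2+\eta'|p|$ for some $m',\eta'>0$.
\end{remark}

\section{Lower bound on the localization length}
\label{sec:lower}
We return to general $\kappa\in[1,2)$. The small divisors are measured by
$$
\N(\eps)=\min\{|\nu|:\ \nu\ne0,\ |k_\nu|\le\eps\}.
$$
For $j\ge1$ put $\sigma_j^2=c_0\min(2^{j/2},\,2^{j(\kappa-1)}/\eta)$. The two terms of the
minimum bound the sum below by $Cc_0/p^2$ and by $Cc_0/(\eta|p|^\kappa)$. So we can
fix $c_0=c_0(m,\kappa)>0$ such that
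\begin{equation}
\label{eq:scales}
\sum_{j\ge1}\frac{2^j\sigma_j^2}{1+4^jp^2}\le\frac1{A(p)},\qquad p\ne0 .
\end{equation}
The next proposition is proved by the charge expansion of Fr\"ohlich and
Spencer~\cite{FS}. Here a cluster can have an arbitrarily small nonzero charge. Such a
cluster contains many particles, and we pay for it as in the small divisor estimates
of Brjuno~\cite{Br}.

\begin{proposition}
\label{prop:lower}
For $\eps>0$ and $\Lambda<\infty$ there is $z_0=z_0(\eps,\Lambda,S,\omega)>0$ with the
following property. Let $z\le z_0$, and let $T$ and $J$ be positive integers with
$2^J\le T/4$ and
\begin{equation}
\label{eq:budget}
\sum_{j=1}^J\frac1{\N(13/\sigma_j)}\le\Lambda .
\end{equation}
Then for every $T$-periodic $g$ with $\A(g)<\infty$,
$$
Z(g)\ge Z(0)\exp\Big(-\eps\int_0^T\big(|\dot g_t|^2+4^{-J}|g_t|^2\big)dt\Big).
$$
\end{proposition}
\begin{proof}
Work on the circle $\R/T\Z$. Let $Y^1,\dots,Y^J$ be independent centered Gaussian
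processes with Cameron--Martin forms
\begin{equation}
\label{eq:ou}
\sigma_j^{-2}\int_0^T\big(2^j|\dot x_t|^2+2^{-j}|x_t|^2\big)dt .
\end{equation}
By~\eqref{eq:scales}, $\mu_T^0$ is the law modulo constants of $Y^0+Y^1+\dots+Y^J$, for
a further independent centered Gaussian process $Y^0$.

A \emph{cluster} $\rho$ consists of an arc $I_\rho$ of length $l_\rho\ge1$, a list of
$|\rho|\ge1$ pairs $(\nu_i,t_i)\in S\times I_\rho$, and a number $K_\rho>0$. Put
$\nu_\rho=\sum_i\nu_i$, $\rho(x)=\sum_ik_{\nu_i}\cdot x_{t_i}$ and
$$
F_\rho(\theta,x)=1+K_\rho\cos\big(\nu_\rho\cdot\theta+\rho(x)\big).
$$
We call $\rho$ \emph{neutral} if $\nu_\rho=0$. For $j=0,\dots,J$ we shall write $Z(g)$
as an average of terms
\begin{equation}
\label{eq:term}
\E\int d\theta\,\prod_\rho F_\rho\big(\theta,\ g+Y+Y^{j+1}+\dots+Y^J\big),
\end{equation}
with respect to a probability measure which does not depend on $g$. The family of
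clusters depends on the term, and so does the law of the centered Gaussian process
$Y$, which is independent of $Y^{j+1},\dots,Y^J$. Each cluster is either \emph{active}
or \emph{frozen}. Frozen clusters are never modified again.

\emph{Stage $0$.} Cut the circle into $T$ unit arcs. For each such arc $I$,
$$
\exp\int_IU(\theta+\omega x_t)\,dt=\sum_{M\ge1}2^{-M}\,
\mathbf E\Big[1+\frac{(2z)^M}{M!}\cos\big(\nu_\rho\cdot\theta+\rho(x)\big)\Big],
$$
where $\mathbf E$ averages over lists of $M$ independent pairs, with $t_i$ uniform on $I$
and $\nu_i=\nu$ with probability $z_\nu/z$. This gives~\eqref{eq:term} with $Y=Y^0$ and
one active cluster on each unit arc, with $K_\rho\le(2z)^{|\rho|}$.

Each stage $j\ge1$ consists of the following three operations.

\emph{Merging.} As long as two distinct consecutive active clusters are separated by a
gap shorter than $2^j$, apply to their factors the identity
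\begin{multline*}
(1+K\cos\alpha)(1+K'\cos\alpha')=\tfrac13(1+3K\cos\alpha)+\tfrac13(1+3K'\cos\alpha')\\
+\tfrac16\sum_\pm\big(1+3KK'\cos(\alpha\pm\alpha')\big).
\end{multline*}
In the first two terms one of the clusters is deleted. In the last two the lists are
joined, with the signs of the second list reversed if necessary, and the new arc is the
union of the two arcs and the gap. Each step lowers the number of active clusters. At
the end, distinct active arcs are at distance at least $2^j$.

Each step involves two facing endpoints of arcs from stage $j-1$, at distance less than
$2^j$, and no such pair is used twice. An endpoint belongs to at most two such pairs,
because the old arcs are unit arcs if $j=1$ and are $2^{j-1}$ apart if $j\ge2$. Charge
each factor $3$ to one of the two endpoints, chosen in a cluster which is not deleted at
that step. A cluster $\rho$ made of the old clusters $\rho_1,\dots,\rho_r$, $r\ge1$, then
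satisfies
\begin{equation}
\label{eq:merge}
K_\rho\le81^r\prod_iK_{\rho_i},\qquad l_\rho\le\sum_il_{\rho_i}+(r-1)2^j .
\end{equation}
If $r\ge2$ we say that $\rho$ is created at stage $j$. If $r=1$ we regard it as the same
cluster as $\rho_1$.

\emph{Freezing.} Freeze every neutral active cluster with $l_\rho\le2^j/(16j^2)$. The arcs
frozen at a stage $i\le j$ are $2^i$ apart, so at most $2^{j-i+1}$ of them meet a given arc
of length $2^{j-1}$. The part of that arc covered by all frozen arcs thus has length at
most $\sum_i2^{j+1}/(16i^2)\le2^{j-2}$.

\emph{Averaging.} Consider the active clusters with $l_\rho\le2^j$ and
$\sigma_j|k_{\nu_\rho}|>13$. For each of them choose a function $a_\rho$ which equals $1$ on
$I_\rho$, decreases to $0$ within distance $2^{j-1}$ on both sides, has slope at most
$2^{2-j}$, and is constant on every frozen arc. The previous paragraph shows that this is
possible. Then $\int(2^j\dot a_\rho^2+2^{-j}a_\rho^2)\le8+2$. The supports of these
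functions have disjoint interiors, so they are orthogonal for~\eqref{eq:ou}. Hence $Y^j$
has the law of
$$
Y'+\frac{\sigma_j}{\sqrt{10}}\sum_\rho a_\rho\zeta_\rho ,
$$
with independent standard Gaussian vectors $\zeta_\rho\in\R^d$ and an independent centered
Gaussian process $Y'$, which we absorb in $Y$. The vector $\zeta_\rho$ appears only in
$F_\rho$, since $a_\rho$ vanishes on the other active arcs and the frozen clusters are
neutral. Integrating it out multiplies $K_\rho$ by
$\exp(-\sigma_j^2|k_{\nu_\rho}|^2/20)\le e^{-8}$.

\emph{Bound on the coefficients.} Put $\lambda_j=1+8\sum_{j<i\le J}1/\N(13/\sigma_i)$.
Consider a cluster which is active after stage $j$ or is frozen at stage $j$. If it is
neutral, let $u_\rho$ be the number of stages $i\le j$, later than its creation, for which
$l_\rho\le2^i$. Otherwise let $u_\rho=0$. A counted stage $i<j$ satisfies
$l_\rho\le2^i<16j^2l_\rho$, so $u_\rho\le2+\log_2(16j^2)$ for $j\ge1$. Take $b\ge90$ so large
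that $8u_\rho\le(3j+b)/3$ always. We claim that
\begin{equation}
\label{eq:invariant}
-\log K_\rho\ge\lambda_j|\rho|+8l_\rho2^{-j}+3j+b-8u_\rho .
\end{equation}
For $j=0$ this holds if $2z\le e^{-9-8\Lambda-b}$. Suppose it holds for $j-1$.

If $r=1$ in~\eqref{eq:merge}, we have to gain $3+\log81<8$. There are four cases.
\begin{itemize}
\item If $l_\rho>2^j$, the second term in~\eqref{eq:invariant} decreases by at least $8$.
\item If $l_\rho\le2^j$ and $\rho$ is neutral, $u_\rho$ increases by one.
\item If $l_\rho\le2^j$ and $\sigma_j|k_{\nu_\rho}|>13$, averaging gives the factor $e^{-8}$.
\item Otherwise $|\rho|\ge|\nu_\rho|\ge\N(13/\sigma_j)$, so $(\lambda_{j-1}-\lambda_j)|\rho|\ge8$.
\end{itemize}
If $r\ge2$, then~\eqref{eq:merge} and the bound on the $u_{\rho_i}$ give
$$
-\log K_\rho\ge\lambda_j|\rho|+8l_\rho2^{-j}+\tfrac23r(3j-3+b)-13r .
$$
Since $\frac23r\ge1+\frac r6$ and $b\ge90$, this implies~\eqref{eq:invariant}.

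\emph{Conclusion.} Take a term~\eqref{eq:term} after stage $J$. For each cluster let $j$ be
the stage at which it was frozen, or $j=J$ if it is still active.
By~\eqref{eq:invariant},
$$
K_\rho\le\exp\big(-|\rho|-8l_\rho2^{-j}-2j-2b/3\big)\le1/2 .
$$
So all factors are positive, and the second derivative of
$\alpha\mapsto\log(1+K_\rho\cos\alpha)$ is bounded in absolute value by $6K_\rho$. The
inequality between arithmetic and geometric means gives
\begin{equation}
\label{eq:amgm}
\frac12\sum_\pm\prod_\rho F_\rho(\theta,x\pm g)\ge
e^{-3\sum_\rho K_\rho\rho(g)^2}\prod_\rho F_\rho(\theta,x).
\end{equation}
For a neutral cluster, $\rho(g)^2\le C|\rho|^2l_\rho\int_{I_\rho}|\dot g|^2$. The other clusters
have $j=J$, and for them the same bound holds after adding $C|\rho|^2\int_{I_\rho}|g|^2$.
Moreover
$$
K_\rho|\rho|^2\le Ce^{-2b/3}e^{-2j},\qquad K_\rho|\rho|^2l_\rho\le Ce^{-2b/3}(2/e^2)^j ,
$$
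and arcs with the same $j$ are disjoint. For $b$ large we obtain
$3\sum_\rho K_\rho\rho(g)^2\le\eps\int(|\dot g|^2+4^{-J}|g|^2)$. It remains to
integrate~\eqref{eq:amgm}, average over the terms, and use $Z(g)=Z(-g)$.
\end{proof}

In one dimension the upper and lower bounds match when the frequencies are badly
approximable:
\begin{itemize}
\item[\textbf{(H2)}] $d=1$, $n\ge2$, and $|k_\nu|\ge c|\nu|^{-(n-1)}$ for all $\nu\ne0$.
\end{itemize}

\begin{theorem}
\label{th:length}
Assume $(H2)$ and $\kappa=1$. There is $z_0=z_0(m,S,\omega)>0$ such that, if $z\le z_0$ and
$\eta$ is small enough, every zero temperature state satisfies
$$
c\,\eta^{-\frac{2n-1}{4n-4}}\le\xi\le C\,\eta^{-\frac{2n-1}{4n-4}},
$$
with $c,C>0$ independent of $\eta$. The upper bound holds for all amplitudes.
\end{theorem}
\begin{proof}
By the pigeonhole principle and (H2), for every $R\ge1$ there is $\nu\ne0$ with
$|\nu|\le CR$ and $cR^{1-n}\le|k_\nu|\le CR^{1-n}$. Let $R$ be a large constant multiple of
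$\eta^{-1/(2n-2)}$. Then Proposition~\ref{prop:harmonic} applies to $\nu$, and
with~\eqref{eq:xi} it gives $\xi^2\le CR^{2n-1}$. This is the upper bound.

By (H2),
$$
\frac1{\N(13/\sigma_j)}\le C\sigma_j^{-1/(n-1)}\le C\big(2^{-j/(4n-4)}+\eta^{1/(2n-2)}\big).
$$
So~\eqref{eq:budget} holds for $J=\lfloor\eta^{-1/(2n-2)}\rfloor$, with $\Lambda$ independent of
$\eta\le1$. Apply Proposition~\ref{prop:lower} with $\eps=\min(m,1)/4$. At second order in
$g$, eq.~\eqref{eq:cm} gives
$$
\E^{\mu_T}\A(g,X)^2\ge\A(g)-2\eps\int_0^T(\dot g_t^2+4^{-J}g_t^2)\,dt .
$$
Adding these inequalities for $g_t=\cos pt$ and $g_t=\sin pt$, we find
$$
G_T(p)\ge\frac1{A(p)}-\frac{2\eps(p^2+4^{-J})}{A(p)^2}\ge\frac1{2A(p)}
\qquad\text{if }\eta|p|\ge4^{-J}.
$$
The bound passes to $G$. Hence, for small $\eta$,
$$
\xi^2\ge\frac1\pi\int_{4^{-J}/\eta}^{\eta/m}\frac{dp}{4\eta p}
=\frac{J\log4+\log(\eta^2/m)}{4\pi\eta}\ge\frac{cJ}\eta ,
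$$
which is the lower bound.
\end{proof}

\begin{remark}
For the potential~\eqref{eq:bichrom}, $(H2)$ means that $\gamma$ has bounded partial
quotients. This includes all quadratic irrationals. The theorem then gives
$\xi\asymp\eta^{-3/4}$.
\end{remark}

\section{Super-Ohmic behavior}
\label{sec:super}
For $\kappa=1$ the numbers $\sigma_j$ are bounded, so the sum in~\eqref{eq:budget} diverges
as $J\to\infty$, in agreement with Theorem~\ref{th:loc}. For $\kappa>1$ they grow
geometrically, and the sum converges under the following condition:
\begin{itemize}
\item[\textbf{(H3)}] $\sum_{j\ge1}1/\N(2^{-j})<\infty$.
\end{itemize}
It holds for all Diophantine frequencies. For~\eqref{eq:bichrom} it is Brjuno's condition
$\sum_jq_j^{-1}\log q_{j+1}<\infty$ on the continued fraction denominators of $\gamma$.

\begin{theorem}
\label{th:fbm}
Assume $(H3)$ and $1<\kappa<2$, and put $H=(\kappa-1)/2$. For all $m,\eta>0$ there is
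$z_0>0$ such that the following holds for $z\le z_0$ and every zero temperature state
$\mu$. As $L\to\infty$, the process $L^{-H}X_{0,Lt}$ converges in law, locally uniformly, to
a process whose components are independent fractional Brownian motions of index $H$ with
variance
$$
\frac1{\pi\eta}\int_\R\frac{1-\cos pt}{|p|^\kappa}\,dp
$$
at time $t$. This is the same limit as for $U=0$.
\end{theorem}
\begin{proof}
We have $\sigma_j\ge c2^{\delta j}$ for some $\delta>0$. By (H3) and the monotonicity of $\N$,
eq.~\eqref{eq:budget} holds for all $J$ with one constant $\Lambda$. Apply
Proposition~\ref{prop:lower} with $\eps=1$ and $T/8<2^J\le T/4$. If $g$ has mean zero,
Poincar\'e's inequality gives $4^{-J}\int|g|^2\le2\int|\dot g|^2$. Together with
Lemma~\ref{lem:gauss} this yields
\begin{equation}
\label{eq:twosided}
\tfrac12\A(g)-3\int_0^T|\dot g_t|^2dt\le\log\E^{\mu_T}e^{\A(g,X)}\le\tfrac12\A(g).
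\end{equation}

Fix finitely many $e_a\in\R^d$ and $t_a\in\R$, and choose $g$ of mean zero such that
$\A(g,x)=L^{-H}\sum_ae_a\cdot x_{0,Lt_a}$. Put
$$
\Phi(p)=\Big|\sum_ae_a(e^{ipt_a}-1)\Big|^2,\qquad
A_L(p)=\eta|p|^\kappa+mL^{\kappa-2}p^2 .
$$
Writing both quantities as Fourier sums and rescaling $p$, we get as $T\to\infty$
$$
\A(g)\to\int_\R\frac{\Phi(p)}{A_L(p)}\frac{dp}{2\pi},\qquad
\int_0^T|\dot g_t|^2dt\to\int_\R\frac{L^{\kappa-2}p^2}{A_L(p)}\,
\frac{\Phi(p)}{A_L(p)}\frac{dp}{2\pi}.
$$
The exponential moments pass to the limit $\mu$, by the upper bound
in~\eqref{eq:twosided} applied to $2g$.

Now let $L\to\infty$. The function $\Phi(p)/|p|^\kappa$ is integrable, and
$L^{\kappa-2}p^2/A_L(p)$ is at most $1/m$ and tends to zero pointwise. By dominated
convergence the second integral tends to $0$, and the first to
$\int\Phi(p)/(2\pi\eta|p|^\kappa)\,dp$. So the Laplace transforms of the finite dimensional
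distributions converge to those of the stated limit. Finally, the upper bound
in~\eqref{eq:twosided} shows that $L^{-H}X_{Ls,Lt}$ is sub-Gaussian with variance at most
$C|t-s|^{2H}$, uniformly in $L$. Tightness follows from Kolmogorov's criterion.
\end{proof}

\end{document}
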